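\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\hW}{\widehat W}

\title{Return Probability for Lamplighter Walks with Arbitrary Lamps over a Hyperbolic Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the switch--walk--switch walk with an arbitrary symmetric lamp measure $\nu$, over a regular tree or any non-elementary hyperbolic group, we prove
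\[
 p_{2n}(e,e)=\rho^{2n}\,\nu^{*4n}(e)\exp\bigl[-(2+o(1))\,n\lambda_n\bigr],
\]
where $\lambda_n$ is the bottom of the spectrum of an explicit Schr\"odinger operator on the half-line. For $\mathbb Z_2$ lamps over a tree this is a theorem of An and Pan. Their constant persists if and only if the subexponential factor in the return probability of the lamp walk is $\exp[-o(k/\log^2k)]$. At the threshold, $\pi$ is replaced by a Bessel zero. We also find the exact range of validity of their formula for general symmetric finitely supported walks on the wreath product.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a non-elementary hyperbolic group and let $\mu$ be an \emph{admissible} measure on $\Gamma$, meaning a symmetric probability measure with finite generating support. Denote its spectral radius by $\rho$. The basic example is simple random walk on the $d$-regular tree $T_d$, $d\ge3$, viewed as a Cayley graph. Let $H$ be any countable group and let $\nu$ be any symmetric probability measure on $H$ other than a point mass. A step of the switch--walk--switch walk on $H\wr\Gamma$ multiplies the current lamp by a sample from $\nu$, moves the lamplighter according to $\mu$, and multiplies the lamp found there by a new sample from $\nu$. We write $p_n(e,e)$ for its return probability.

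For simple random walk on $T_d$ and $\nu$ uniform on $\mathbb Z_2$, An and Pan~\cite{AP} proved that
\begin{equation}\label{eq:AP}
 p_{2n}(e,e)=\rho^{2n}\exp\left[-\bigl(\pi^2(\log(d-1))^2+o(1)\bigr)\frac n{\log^2n}\right].
\end{equation}
We treat all $(\Gamma,\mu)$ and $(H,\nu)$ as above. Let $T$ be convolution by $\nu$ on $\ell^2(H)$, let $\rho_H=\|T\|$, and for $t>0$ put
\[
 \psi(t)=-\log\bigl\langle\delta_e,|T/\rho_H|^{2t}\delta_e\bigr\rangle,
 \qquad v(t)=\frac{\psi(t)}t .
\]
Thus $\nu^{*2k}(e)=\rho_H^{2k}e^{-\psi(k)}$ for integers $k\ge1$.

\begin{theorem}\label{thm:main}
There is a constant $\sigma=\sigma(\mu)\in(0,\infty)$ such that, for every $(H,\nu)$, as $n\to\infty$,
\[
 p_{2n}(e,e)=\rho^{2n}\,\nu^{*4n}(e)\exp\bigl[-(2+o(1))\,n\lambda_n\bigr],
\]
where $\lambda_n$ is the bottom of the spectrum of
\[
 -\frac{\sigma^2}2\frac{d^2}{dx^2}+v(2ne^{-x})-v(2n)
\]
on $(0,\infty)$, with Dirichlet condition at $0$. For simple random walk on $T_d$, $\sigma=\log(d-1)$.
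\end{theorem}

The constant $\sigma$ is given by formula \eqref{eq:sigma} below. No regularity of $\psi$ is assumed. When $\psi$ is regular, the eigenvalue can be computed, and there are three regimes.

\begin{corollary}\label{cor:regimes}
Write $p_{2n}(e,e)=(\rho\rho_H^2)^{2n}e^{-\Lambda_n}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Lambda_n\sim\pi^2\sigma^2n/\log^2n$ if and only if $\psi(t)=o(t/\log^2t)$.
\item If $\psi(t)\sim\gamma t/\log^2t$ with $\gamma>0$, then
\[
 \Lambda_n\sim j_\kappa^2\,\sigma^2\frac n{\log^2n},
 \qquad \kappa=\sqrt{\frac14+\frac{2\gamma}{\sigma^2}},
\]
where $j_\kappa$ is the first positive zero of the Bessel function $J_\kappa$.
\item If $\psi(t)=\gamma t/\log^at+o(t/\log^{2(a+1)/3}t)$ with $\gamma>0$ and $0<a<2$, then
\[
 \Lambda_n=\psi(2n)+\bigl(z_1(2\sigma a\gamma)^{2/3}+o(1)\bigr)\frac n{\log^{2(a+1)/3}n},
\]
where $-z_1$ is the largest zero of the Airy function.
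\end{enumerate}
\end{corollary}

Part (a) contains \eqref{eq:AP}. It applies, for instance, to admissible measures on polycyclic or hyperbolic lamp groups. Part (b) applies to iterated wreath products. Let $H_0=\mathbb Z_2$ carry the uniform measure, and let $H_i=H_{i-1}\wr\Gamma$ carry the switch--walk--switch measure built from the measure on $H_{i-1}$. By induction, the constant for $H_i$ is $j_{\kappa_i}^2\sigma^2$, where
\[
 \kappa_1=\tfrac12,\qquad \kappa_{i+1}^2=\tfrac14+2j_{\kappa_i}^2 .
\]
Here $j_{1/2}=\pi$, so the constant changes already at the second step.

The criterion in (a) extends beyond switch--walk--switch measures.

\begin{theorem}\label{thm:general}
Let $H$ be a nontrivial finitely generated group and let $\theta$ be any admissible measure on $H\wr\Gamma$. Let $\rho$ and $\sigma$ be the constants of its projection $\mu$ to $\Gamma$. Then
\[
 \theta^{*2n}(e)\le\rho^{2n}\exp\left[-\bigl(\pi^2\sigma^2+o(1)\bigr)\frac n{\log^2n}\right].
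\]
The matching lower bound holds if and only if $-\log\nu^{*2k}(e)=o(k/\log^2k)$ for some, equivalently every, admissible measure $\nu$ on $H$.
\end{theorem}

When this condition fails, we identify the exponent only for switch--walk--switch measures.

The proofs begin by diagonalizing the lamps. This turns the return probability into a moment of the base walk in an i.i.d.\ potential $\eta\ge0$ with $\E e^{-t\eta_x}=e^{-\psi(t)}$. The half-line appears through the variable $x=-\log f^2$, where $f^2$ is the occupation measure of the lamplighter. A site with $f^2=e^{-x}$ is visited about $2ne^{-x}$ times, and its lamp costs $v(2ne^{-x})$ per visit.

For the lower bound we construct functions $f$ for which $-\log f^2$ has a prescribed density $g^2$ on a large scale $r$. They are built from the Green function at the spectral radius and a harmonic coordinate, and their energy is asymptotic to $\frac{\sigma^2}{2r^2}\int g'^2$.

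For the upper bound we show that every function with this profile has asymptotically at least this energy. This inequality of P\'olya--Szeg\H o type takes the place of the sparse-ball estimate of \cite{AP}, and it keeps track of all level sets of $f$ at once. We combine it with Chernoff bounds for the potential on the level sets, and with a counting argument which confines $f$ to at most $n$ sites.

Return probabilities on wreath products were expressed through local times, and estimated for many lamp groups over amenable bases, by Pittet--Saloff-Coste~\cite{PSC}. The passage to a random operator appears in Lehner--Neuhauser--Woess~\cite{LNWW} and Kotowski--Vir\'ag~\cite{KV}. Related Lifshitz tail problems were studied by Sznitman~\cite{Sz} on hyperbolic space, and by Bapst--Semerjian~\cite{BS} and Hoecker-Escuti--Schumacher~\cite{HS} on trees. Our main external input is Gou\"ezel's Ancona inequalities at the spectral radius~\cite{Go}. Lemma~\ref{lem:conformal} follows the usual Patterson--Sullivan argument~\cite{Co}, and the harmonic coordinate plays the same role as the one of Peres--Zeitouni~\cite{PZ} for critically biased walks on trees.

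\subsection*{Statement of AI use}
The proofs and the text of this paper were produced by an AI system.

\section{Setup and notation}

Let $o$ be the identity of $\Gamma$ and let $S=\supp\mu$. Word length $|x|$, balls $B(x,R)$, adjacency and the Gromov product $(x|y)$ at $o$ refer to $S$. Let $\overline\Gamma=\Gamma\cup\partial\Gamma$ be the Gromov compactification. Put
\[
 q(s)=\frac{\mu(s)}\rho,\qquad Qf(x)=\sum_sq(s)f(xs),\qquad \En(f)=\langle f,(1-Q)f\rangle .
\]
Then $\|Q\|=1$ and $0\le\En(f)\le2\|f\|^2$. A \emph{state} is a finitely supported $f\ge0$ with $\|f\|=\|f\|_2=1$. Constants $C$ may depend on the walks and on fixed test functions, but not on $n$ or on the scale $r$.

\subsection{The random potential}

Let $(\eta_x)_{x\in\Gamma}$ be i.i.d.\ in $[0,\infty]$, where the law of $e^{-\eta_x}$ is the spectral measure of $T^2/\rho_H^2$ at $\delta_e$. We use the convention $0\cdot\infty=0$. Then $\E e^{-t\eta_o}=e^{-\psi(t)}$, and
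\begin{equation}\label{eq:law}
 \operatorname{ess\,inf}\eta_o=0,\qquad \Prob(\eta_o>0)>0 .
\end{equation}
The first statement is Kesten's formula $\rho_H=\lim\nu^{*2k}(e)^{1/2k}$. The second holds because $\nu*\nu$ is not a point mass. Hence $\psi$ is positive and nondecreasing. Since $e^{-v(t)}=\|e^{-\eta_o}\|_{L^t}$, the function $v$ is nonincreasing and tends to $0$.

If a closed path is at $x$ at $N_x$ of the times $1,\dots,2n$, the lamp at $x$ is switched $2N_x$ times. Given the path, all lamps therefore return to $e$ with probability $\rho_H^{4n}\E\exp(-\sum_xN_x\eta_x)$. Summing over paths gives
\begin{equation}\label{eq:moment}
 e^{-\Lambda_n}=\E\langle\delta_o,Q_\eta^{2n}\delta_o\rangle,
 \qquad Q_\eta=e^{-\eta/2}Qe^{-\eta/2}.
\end{equation}
In this notation Theorem~\ref{thm:main} says that $\Lambda_n=\psi(2n)+(2+o(1))n\lambda_n$. Our estimates use nothing about the law of $\eta_o$ except \eqref{eq:law}.

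\subsection{The Green function and the conformal measure}

Let
\[
 G(x,y)=\sum_{j\ge0}Q^j(x,y),\qquad G(x)=G(o,x),\qquad K(z,y)=\frac{G(z,y)}{G(y)} .
\]
The series converges because $\Gamma$ is nonamenable; see \cite[Section 2.1]{Go}. We use the following facts from \cite[Lemma 2.5, Theorems 2.3 and 2.9]{Go}.
\begin{enumerate}[label=(G\arabic*)]
\item $\sum_{|x|=j}G(x)^2\le C$ for all $j$.
\item $G(x,z)\asymp G(x,y)G(y,z)$ if $y$ is within bounded distance of a geodesic from $x$ to $z$.
\item For some $\alpha>0$, $\;|K(z,y)/K(z,y')-1|\le Ce^{-\alpha j}$ whenever $(y|y')-(y|z)\ge j\ge C$.
\end{enumerate}
Since $Q^j(o,x)\le Q^{2\lfloor j/2\rfloor}(o,o)$, and $Q^j(o,x)=0$ for $j<|x|$, the function $G$ tends to $0$ at infinity. By (G2), after decreasing $\alpha$,
\begin{equation}\label{eq:decay}
 G(x)\le Ce^{-\alpha|x|}.
\end{equation}
Each $K(z,\cdot)$ is bounded above and below, and by (G3) it extends continuously to $\overline\Gamma$. We have $K(xs,\xi)=K(x,\xi)K(s,x^{-1}\xi)$, and $QK(\cdot,\xi)=K(\cdot,\xi)$ for $\xi\in\partial\Gamma$.

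For $h>0$ and finitely supported $F$, expanding the square gives
\begin{equation}\label{eq:ground}
 \En(hF)=\frac12\sum_{x,s}q(s)h(x)h(xs)\bigl(F(xs)-F(x)\bigr)^2+\langle hF^2,(1-Q)h\rangle .
\end{equation}
Fix $\xi_0\in\partial\Gamma$ and put $k(x,s)=K(s,x^{-1}\xi_0)$. With $h=K(\cdot,\xi_0)$, \eqref{eq:ground} becomes
\begin{equation}\label{eq:squares}
 \En(f)=\frac12\sum_{x,s}q(s)\frac{\Delta(x,s)^2}{k(x,s)},
 \qquad \Delta(x,s)=f(xs)-k(x,s)f(x).
\end{equation}

Call a finite measure $\beta$ on $\partial\Gamma$ \emph{conformal} if
\[
 \int\chi(s^{-1}\zeta)K(s,\zeta)^2\,d\beta(\zeta)=\int\chi\,d\beta
\]
for all continuous $\chi$ and all $s\in\Gamma$. It is enough to check this for $s\in S$. Define the shadows $O_L(x)=\{\zeta\in\partial\Gamma:(x|\zeta)\ge|x|-L\}$.

\begin{lemma}\label{lem:conformal}
There is a unique conformal probability measure $\beta$, and $\beta(O_L(x))\le C_LG(x)^2$. Moreover, let $\xi\in\overline\Gamma$, and let $(w_n)$ be a bounded sequence of real functions in $\ell^1(\Gamma)$ with
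\begin{equation}\label{eq:weights}
 \sum_x\bigl|w_n(xs)-K(s,x^{-1}\xi)^2w_n(x)\bigr|\to0\qquad(s\in S).
\end{equation}
If $\xi\in\Gamma$, assume also that $w_n\to0$ pointwise. Then, for every $\chi\in C(\overline\Gamma)$,
\[
 \sum_xw_n(x)\Bigl(\chi(x^{-1}\xi)-\int\chi\,d\beta\Bigr)\to0 .
\]
\end{lemma}

\begin{proof}
The positive and negative parts of $w_n$ also satisfy \eqref{eq:weights}, so we may assume $w_n\ge0$. Every weak limit point of $\sum_xw_n(x)\delta_{x^{-1}\xi}$ is carried by $\partial\Gamma$, and it is conformal by \eqref{eq:weights}. The last assertion therefore follows from uniqueness. Existence follows by taking $\xi=\xi_0$ and $w_n=f_n^2$, where $f_n$ are states with $\En(f_n)\to0$; then \eqref{eq:weights} holds by \eqref{eq:squares}.

Let $\beta$ be any nonzero conformal measure. By (G2), $K(x,\cdot)\asymp1/G(x)$ on $O_L(x)$, so
\[
 \beta\bigl(x^{-1}O_L(x)\bigr)=\int_{O_L(x)}K(x,\zeta)^2\,d\beta(\zeta)\asymp\frac{\beta(O_L(x))}{G(x)^2}.
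\]
This gives the upper bound on shadows. The complement of $x^{-1}O_L(x)$ has visual diameter tending to $0$ as $L\to\infty$, uniformly in $x$. Also, $\beta$ is not carried by one point, since $\Gamma$ fixes no boundary point. Hence $\beta(O_L(x))\asymp G(x)^2$ for large $L$, with constants depending on $\beta$ and $L$.

For large $L$, the shadows of the points of length $j$ cover $\partial\Gamma$ with bounded multiplicity, and their diameters tend to $0$ as $j\to\infty$. Covering closed sets by them, we find that any two nonzero conformal measures are equivalent. If $\beta_1\ne\beta_2$ were conformal probability measures, then $(\beta_1-\beta_2)_+$ and $(\beta_1-\beta_2)_-$ would be nonzero, conformal and mutually singular. This proves uniqueness.
\end{proof}

\subsection{The harmonic coordinate and the constant \texorpdfstring{$\sigma$}{sigma}}

Define
\[
 \Xi(x)=\int K(x,\zeta)\,d\beta(\zeta),\qquad U=\frac\Xi G,\qquad Y=-2\log G .
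\]
For $s\in S$ write the increments of $U$ and $Y$ as
\[
 c(s,x^{-1})=U(xs)-U(x),\qquad \ell(s,x^{-1})=Y(xs)-Y(x).
\]
Since $G(xs)=K(s,x^{-1})G(x)$, we have $\ell=-2\log K$, which is continuous on $\overline\Gamma$.

\begin{lemma}\label{lem:cocycle}
Each $c(s,\cdot)$ extends continuously to $\overline\Gamma$.
\end{lemma}

\begin{proof}
Let $y=x^{-1}$. Conformality and the cocycle identity give $\Xi(xs)=\int K(s,\zeta)K(y,\zeta)\,d\beta(\zeta)$, and likewise with $s=o$. Therefore
\[
 c(s,y)=\int\left(\frac{K(s,\zeta)}{K(s,y)}-1\right)\Theta(y,\zeta)\,d\beta(\zeta),
 \qquad \Theta(y,\zeta)=\lim_{z\to\zeta}\frac{G(y,z)}{G(y)G(z)} .
\]
Let $y_j$ be the point of length $j$ on a geodesic from $o$ to $y$. The set where $j\le(y|\zeta)<j+1$ lies in $O_L(y_j)$ for a fixed $L$, so its measure is at most $CG(y_j)^2$. On this set, $\Theta(y,\zeta)\asymp G(y_j)^{-2}$ by (G2), and the factor in parentheses is $O(e^{-\alpha j})$ by (G3). Thus the set $\{(y|\zeta)\ge j\}$ contributes $O(e^{-\alpha j})$ to the integral, uniformly in $y$.

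Now let $y\to\xi\in\partial\Gamma$. By (G3), $\log\Theta(y,\zeta)$ is Cauchy for each $\zeta\ne\xi$. So the integrand converges boundedly on $\{(\xi|\zeta)<j\}$, while the remaining part of the integral is eventually $O(e^{-\alpha j})$. Hence $c(s,y)$ converges.
\end{proof}

From $Q\Xi=\Xi$, $\Xi(o)=1$ and $QG=G-\delta_o$ we obtain
\begin{equation}\label{eq:harmonic}
 \sum_sq(s)G(x)G(xs)\bigl(U(xs)-U(x)\bigr)=\delta_o(x).
\end{equation}
Dividing by $G(x)^2$ and passing to the boundary gives the first of the identities
\begin{equation}\label{eq:flow}
 \sum_sq(s)K(s,\xi)c(s,\xi)=0,\qquad c(s^{-1},s^{-1}\xi)=-c(s,\xi)\qquad(\xi\in\partial\Gamma).
\end{equation}
The second follows from the definition of $c$ by continuity. Put
\begin{equation}\label{eq:sigma}
\begin{gathered}
 A=\int\sum_sq(s)K(s,\xi)c(s,\xi)\ell(s,\xi)\,d\beta(\xi),\qquad
 D=\int\sum_sq(s)K(s,\xi)c(s,\xi)^2\,d\beta(\xi),\\
 \sigma=A/\sqrt D .
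\end{gathered}
\end{equation}
For a function $F(u,y)$ on $\R^2$, write $F_r(x)=F(U(x)/r,Y(x)/r)$.

\begin{lemma}\label{lem:ray}
We have $A>0$ and $D>0$. For $F\in C_c^\infty(\R^2)$ and $\chi\in C(\overline\Gamma)$,
\[
 \lim_{r\to\infty}\frac1r\sum_xG(x)^2F_r(x)\chi(x^{-1})
 =\frac2A\int\chi\,d\beta\int_0^\infty F\Bigl(\frac DAy,y\Bigr)dy .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:decay} and Lemma~\ref{lem:cocycle}, $Y(x)\ge2\alpha|x|-C$ and $0<U(x)\le C(1+|x|)$. In particular, $F_r$ is supported in $B(o,Cr)$, and its increments are $O(1/r)$. By (G1), the weights $r^{-1}G^2F_r$ satisfy the hypotheses of Lemma~\ref{lem:conformal} with $\xi=o$. It therefore suffices to identify the vague limit points $M$ of the locally bounded measures
\[
 \frac1r\sum_xG(x)^2\delta_{(U(x)/r,\,Y(x)/r)} .
\]
Each such $M$ is supported in a wedge $\{0\le u\le Cy\}$.

Multiply \eqref{eq:harmonic} by $F_r(x)$, sum over $x$, and symmetrize:
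\[
 \frac12\sum_{x,s}q(s)G(x)^2K(s,x^{-1})c(s,x^{-1})\bigl(F_r(xs)-F_r(x)\bigr)=-F_r(o).
\]
Insert the expansion
\begin{equation}\label{eq:taylor}
 F_r(xs)-F_r(x)=\frac{c(s,x^{-1})(\partial_uF)_r(x)+\ell(s,x^{-1})(\partial_yF)_r(x)}r+O(r^{-2})\one_{\{|x|\le Cr\}} .
\end{equation}
Using (G1) and Lemma~\ref{lem:conformal}, we obtain
\[
 \frac12\int(D\,\partial_uF+A\,\partial_yF)\,dM=-F(0,0).
\]
Because of the wedge, this holds for all smooth $F$ that vanish for large $y$. Taking a nonincreasing function of $y$ with $F(0,0)=1$ shows that $A>0$. Then $D>0$ by the Cauchy--Schwarz inequality. Finally, for $\Psi\in C_c^\infty(\R^2)$ take $F(u,y)=-\int_0^\infty\Psi(u+tD,y+tA)\,dt$. This gives $\int\Psi\,dM=2\int_0^\infty\Psi(tD,tA)\,dt$, as required.
\end{proof}

For simple random walk on $T_d$, we have $G(x)=G(o)(d-1)^{-|x|/2}$, the measure $\beta$ is uniform, and $\Xi(x)=(1+\frac{d-2}d|x|)(d-1)^{-|x|/2}$. Thus $c$ is a constant multiple of $\ell=\pm\log(d-1)$, and $\sigma=\log(d-1)$.

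\subsection{The half-line operator and profiles}

For a nondecreasing $W:(0,\infty)\to[0,\infty]$, extended by zero to $(-\infty,0]$, let
\[
 \lambda(W)=\inf\left\{\frac{\sigma^2}2\int g'^2+\int Wg^2:\ g\in H_0^1(0,\infty),\ \|g\|_2=1\right\}.
\]
If $\lambda(W)<\infty$, the infimum may be restricted to nonnegative $g\in C_c^\infty((0,\infty))$ such that $W$ is finite at some point beyond $\supp g$. To see this, replace $g$ by $(|g|-\eps)_+$, mollify and normalize. Since $\lambda(W)\le W(\infty)$, every $g\in H_0^1(0,\infty)$ with $\|g\|_2\le1$ satisfies
\begin{equation}\label{eq:defect}
 \frac{\sigma^2}2\int g'^2+\int Wg^2+W(\infty)(1-\|g\|_2^2)\ge\lambda(W).
\end{equation}
We write $V_n\to W$ for convergence of nondecreasing functions at the continuity points of $W$.

\begin{lemma}\label{lem:halfline}
Suppose $V_n\to W$. If probability measures $m_n$ on $[0,\infty)$ converge vaguely to $g^2dx$, then
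\[
 \liminf\int V_n\,dm_n\ge\int Wg^2+W(\infty)(1-\|g\|_2^2).
\]
Moreover, $\lambda(V_n)\to\lambda(W)$.
\end{lemma}

\begin{proof}
On $[0,\infty]$, the $m_n$ converge weakly to $m=g^2dx+(1-\|g\|_2^2)\delta_\infty$. If $W(x)>t$ at a continuity point $x$, then $V_n>t$ on $[x,\infty)$ for large $n$. Hence $\liminf m_n(V_n>t)\ge m(W>t)$, and Fatou's lemma in $t$ gives the first claim.

If $\lambda(V_n)$ is bounded along a subsequence, then near-minimizers converge, along a further subsequence, weakly in $H_0^1$ and locally uniformly. The first claim and \eqref{eq:defect} give $\liminf\lambda(V_n)\ge\lambda(W)$. The reverse bound follows by bounded convergence from the restricted class of functions $g$ above.
\end{proof}

Let $W_n(x)=v(2ne^{-x})-v(2n)$ for $x>0$, so that $\lambda_n=\lambda(W_n)$. Since $W_n\to0$, we have $\lambda_n\to0$. Also $W_n\ge v(1)-v(2n)$ on $[\log2n,\infty)$. Rescaling by $\log2n$ and applying Lemma~\ref{lem:halfline} gives
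\begin{equation}\label{eq:floor}
 \liminf\lambda_n\log^2n\ge\frac{\pi^2\sigma^2}2 .
\end{equation}
In the proof of Theorem~\ref{thm:main} we use the scale and rescaled potential
\[
 r=r_n=\lambda_n^{-1/2},\qquad \hW_n(x)=r^2W_n(rx).
\]
Thus $r\to\infty$, $r=O(\log n)$ and $\lambda(\hW_n)=1$. By Helly's theorem, it is enough to argue along subsequences on which
\begin{equation}\label{eq:subseq}
 \hW_n\to\hW,\qquad \frac{\log2n}r\to x_*\in(0,\infty].
\end{equation}
Then $\lambda(\hW)=1$ by Lemma~\ref{lem:halfline}.

The \emph{profile} of a state $f$ at scale $r\ge1$ is the probability measure
\[
 m_{f,r}=\sum_{x:f(x)>0}f(x)^2\,\delta_{-2\log f(x)/r}
\]
on $[0,\infty)$. For $\phi\in C_c^\infty(\R)$ we have $\int\phi\,dm_{f,r}=\sum_x\Phi(f(x))$, where $\Phi(0)=0$ and
\begin{equation}\label{eq:Phi}
 \Phi(t)=t^2\phi\Bigl(-\frac{2\log t}r\Bigr),\qquad |\Phi'(t)|\le Ct,\qquad|\Phi''(t)|\le C .
\end{equation}
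In particular, two sequences of states at $\ell^2$ distance $o(1)$ have profiles with the same vague limits.

\section{The lower bound}

\begin{lemma}\label{lem:trap}
Let $g\in C_c^\infty((0,L))$ be nonnegative with $\|g\|_2=1$. There are states $f_r$ such that, as $r\to\infty$,
\[
 |\supp f_r|\le Cre^{Lr},\qquad r^2\En(f_r)\to\frac{\sigma^2}2\int g'^2,\qquad m_{f_r,r}\Rightarrow g^2dx .
\]
\end{lemma}

\begin{proof}
Choose a nonnegative $\zeta\in C_c^\infty((0,L))$ equal to $1$ near $\supp g$, and set
\[
 F(u,y)=g(Au/D)\,\zeta(y),\qquad f_r=\frac{GF_r}{\|GF_r\|}.
\]
On $\supp f_r$ we have $G^2\ge e^{-Lr}$ and $|x|\le Cr$, so (G1) gives the bound on the support.

On the ray $u=Dy/A$ we have $F=g(y)$, $\partial_uF=(A/D)g'(y)$ and $\partial_yF=0$. Lemma~\ref{lem:ray} gives $\|GF_r\|^2\sim2r/A$. For large $r$ we have $F_r(o)=0$, so the last term of \eqref{eq:ground} with $h=G$ vanishes. By \eqref{eq:taylor} and Lemma~\ref{lem:ray},
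\[
 r\,\En(GF_r)\to\frac12\cdot\frac2A\cdot D\cdot\frac{A^2}{D^2}\int g'^2 .
\]
This is the claim about the energy.

By Lemma~\ref{lem:ray} again, the law of $Y/r$ under $f_r^2$ tends to $g^2dx$. The set where $F_r<1/r$ has $f_r^2$-mass $O(r^{-2})$, and elsewhere $-2\log f_r=Y+O(\log r)$. This identifies the limit of the profiles.
\end{proof}

\begin{proposition}\label{prop:lower}
As $n\to\infty$, $\;\Lambda_n\le\psi(2n)+(2+o(1))n\lambda_n$.
\end{proposition}

\begin{proof}
Assume \eqref{eq:subseq} and fix $\eps>0$. Choose $L<L'<L''$ and $g$ as in Lemma~\ref{lem:trap} with
\[
 \hW(L'')<\infty,\qquad \frac{\sigma^2}2\int g'^2+\int\hW g^2\le1+\eps .
\]
Let $f=f_r$, and define the probability vector $w=f\cdot Qf/\langle f,Qf\rangle$. Jensen's inequality gives
\[
 \langle f,Q_\eta f\rangle\ge\langle f,Qf\rangle\exp\Bigl(-\sum_xw(x)\eta_x\Bigr).
\]
A positive semidefinite matrix has norm at most its trace, so
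\[
 \langle f,Q_\eta f\rangle^{2n}\le\langle f,Q_\eta^{2n}f\rangle\le\sum_{x\in\supp f}Q_\eta^{2n}(x,x).
\]
Taking expectations and using \eqref{eq:moment}, we get
\begin{equation}\label{eq:lower}
 \Lambda_n\le\log|\supp f|-2n\log(1-\En(f))+\sum_{x:w(x)>0}\psi(2nw(x)).
\end{equation}
The last sum equals $\psi(2n)+2n\sum_xw(x)W_n(-\log w(x))$.

Since $\|Qf-f\|^2\le2\En(f)$, we have $\|\sqrt w-f\|^2\le\|w-f^2\|_1\to0$. So the profile of $\sqrt w$ also tends to $g^2dx$. The monotone functions $\hW_n$ are eventually uniformly bounded on $[0,L']$, and therefore
\[
 r^2\sum_{x:w(x)\ge e^{-L'r}}w(x)W_n(-\log w(x))\to\int\hW g^2 .
\]
As $\psi$ is nondecreasing, each remaining term satisfies
\[
 w(x)W_n(-\log w(x))\le\frac{\psi(2ne^{-L'r})}{2n}=e^{-L'r}\bigl(v(2n)+W_n(L'r)\bigr)\le Ce^{-L'r}.
\]
There are at most $Cre^{Lr}$ such terms, so their sum is $o(r^{-2})$. Finally, $\log|\supp f|=O(r)=o(n/r^2)$. Thus \eqref{eq:lower} gives $\Lambda_n\le\psi(2n)+2n(1+\eps+o(1))r^{-2}$. Let $\eps\downarrow0$.
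\end{proof}

\section{Two lemmas on the energy}

\begin{lemma}\label{lem:sobolev}
Every finitely supported $f$ satisfies $\|f\|_6^2\le C\En(f)$.
\end{lemma}

\begin{proof}
By (G1) and \eqref{eq:decay}, $G\in\ell^3(\Gamma)$. For $0<z<1$ and finitely supported $h$, the inequalities of Cauchy--Schwarz and Young give
\[
 \langle f,h\rangle^2\le\langle f,(1-zQ)f\rangle\langle h,(1-zQ)^{-1}h\rangle
 \le\langle f,(1-zQ)f\rangle\,\|G\|_3\|h\|_{6/5}^2 .
\]
Let $z\uparrow1$ and use duality.
\end{proof}

The second lemma is the IMS localization formula, applied to the cover of Roe~\cite{Roe}.

\begin{lemma}\label{lem:local}
For every state $f$, every $V:\Gamma\to[0,\infty]$ and every integer $R\ge1$, there is a state $\tilde f$, supported in a subset of $\supp f$ of diameter at most $6R$, such that
\[
 \En(\tilde f)+\langle V,\tilde f^2\rangle\le\En(f)+\langle V,f^2\rangle+CR^{-2}.
\]
\end{lemma}

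\begin{proof}
For $x$ in the layer $jR\le|x|<(j+1)R$, let $a(x)$ be the point of length $(j-1)_+R$ on a fixed geodesic from $o$ to $x$. Partition each layer according to the value of $a$. The resulting cells $\Omega_i$ have diameter at most $4R$. If $x,y$ lie in layer $j$ and $d(x,y)\le2R$, then $(x|y)\ge(j-1)R$, so $d(a(x),a(y))\le C$ by hyperbolicity. Hence a ball of radius $R$ meets at most $C$ cells, uniformly in $R$.

For each $x$, normalize the vector $((1-d(x,\Omega_i)/R)_+)_i$, whose $\ell^2$ norm is at least $1$, to a unit vector $(\phi_i(x))_i$. Then $\sum_i(\phi_i(xs)-\phi_i(x))^2\le CR^{-2}$ for $s\in S$, and
\[
 \sum_i\En(\phi_if)=\En(f)+\frac12\sum_{x,s}q(s)f(x)f(xs)\sum_i(\phi_i(xs)-\phi_i(x))^2\le\En(f)+CR^{-2}.
\]
Since $\sum_i(\phi_if)^2=f^2$, one of the states $\phi_if/\|\phi_if\|$ has the required property.
\end{proof}

\section{Level-set estimates}

The following deterministic estimate shows that the energy in Lemma~\ref{lem:trap} is optimal.

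\begin{proposition}\label{prop:PS}
Let $f_n$ be states and let $r_n\to\infty$ be any sequence. Suppose that $r_n^2\En(f_n)\to E<\infty$ and that $m_{f_n,r_n}\to m$ vaguely on $\R$. Then $m=g^2dx$ for some $g\in H_0^1(0,\infty)$, and
\[
 \frac{\sigma^2}2\int g'^2\le E .
\]
\end{proposition}

\begin{proof}
We drop the index $n$. Fix $\phi\in C_c^\infty(\R)$, let $\Phi$ be as in \eqref{eq:Phi}, and put $y_x=-2\log f(x)/r$. Let $k$ and $\Delta$ be as in \eqref{eq:squares}, and evaluate $c$ and $\ell$ at $(s,x^{-1}\xi_0)$. We claim that
\begin{equation}\label{eq:flux}
 \sum_{x,s}q(s)\,c\,\bigl[k^{-1}\Phi(f(xs))-k\,\Phi(f(x))\bigr]=0 .
\end{equation}
Indeed, the terms with $\Phi(f(x))$ sum to zero by \eqref{eq:flow}. The substitution $(x,s)\mapsto(xs,s^{-1})$ inverts $k$ and changes the sign of $c$, so the other terms also sum to zero.

Since $\ell=-2\log k$, we have $\Phi(kf(x))=k^2f(x)^2\phi(y_x+\ell/r)$. Also $\Phi'(kf(x))=2kf(x)\phi(y_x)+O(f(x)/r)$. Expanding $\Phi(kf(x)+\Delta)$ with the help of \eqref{eq:Phi}, we find that the bracket in \eqref{eq:flux} equals
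\begin{equation}\label{eq:bracket}
 \frac{k\ell}rf(x)^2\phi'(y_x)+2f(x)\phi(y_x)\Delta+O\bigl(r^{-2}f(x)^2+\Delta^2\bigr).
\end{equation}
By \eqref{eq:squares}, $\sum\Delta^2=O(r^{-2})$. So \eqref{eq:bracket} tends to $0$ in $\ell^1$, which means that the weights $f(x)^2\phi(y_x)$ satisfy \eqref{eq:weights} with $\xi=\xi_0$. The same holds with $\phi'$ or $\phi^2$ in place of $\phi$. Lemma~\ref{lem:conformal} now gives
\[
 \sum_{x,s}q(s)\,kc\ell\,f(x)^2\phi'(y_x)\to A\int\phi'\,dm,\qquad
 \sum_{x,s}q(s)\,kc^2f(x)^2\phi(y_x)^2\to D\int\phi^2\,dm .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:squares},
\[
 \Bigl(\sum_{x,s}q(s)\,c\,f(x)\phi(y_x)\Delta\Bigr)^2\le2\En(f)\sum_{x,s}q(s)\,kc^2f(x)^2\phi(y_x)^2 .
\]
Insert \eqref{eq:bracket} into \eqref{eq:flux}, multiply by $r$ and pass to the limit. The result is
\[
 \Bigl(\int\phi'\,dm\Bigr)^2\le\frac{8E}{\sigma^2}\int\phi^2\,dm\qquad(\phi\in C_c^\infty(\R)).
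\]
By the Riesz representation theorem, $m'=\omega m$ as distributions, with $\int\omega^2dm\le8E/\sigma^2$. Thus $m'$ is a finite measure, so $m$ has a density $h$, and then $h'=\omega h\in L^1$. The derivatives of $\sqrt{h+\eps}$ have squared $L^2$ norm at most $\frac14\int\omega^2dm$. Hence $g=\sqrt h$ lies in $H^1(\R)$ and $\int g'^2\le2E/\sigma^2$. It vanishes on $(-\infty,0]$, so $g\in H_0^1(0,\infty)$.
\end{proof}

We next control the potential, returning to $r=\lambda_n^{-1/2}$. Put
\[
 R=\lceil r^{3/2}\rceil,\qquad \eta^\pm=(\eta-v(2n))_\pm .
\]
A \emph{window} is a ball $B(z,6R)$ with $|z|\le n$. Fix $a>0$ with $\Prob(\eta_o\le a)<1$. Given an integer $k_0$, call $x$ \emph{clear} if $\eta\le a$ throughout $B(x,k_0)$.

\begin{lemma}\label{lem:good}
There are constants $k_0$ and $C$ such that, for large $n$, with probability at least $1-3e^{-n}$ the following hold in every window.
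\begin{enumerate}[label=\textup{(\roman*)}]
\item Every nonempty subset $J$ satisfies
\[
 \frac1{|J|}\sum_{x\in J}\eta_x^+\ge W_n\bigl(\min\{\log|J|,\log2n\}-6\log r\bigr)-r^{-4}.
\]
\item Every subset $J$ satisfies $\sum_{x\in J}\eta_x^-\le C(1+R|J|/n)$.
\item Among the connected components of the set of clear points of the window, those of size at least $R$ contain at most $n$ points in total.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $e^{Cn}$ windows, each with at most $e^{CR}$ points. So there are at most $e^{C(n+Rm)}$ sets $J$ of size $m$ to consider. Put $u=C_1(n+Rm)$, with $C_1$ large.

For (i), first let $m\le2n$ and $t=2nr^6$. The average $\bar\eta_J$ of $\eta$ over $J$ has $\E e^{-t\bar\eta_J}=e^{-tv(t/m)}$, so
\[
 \Prob\bigl(\bar\eta_J<v(t/m)-u/t\bigr)\le e^{-u}.
\]
The union of these events has probability at most $e^{-n}$, and $u/t\le r^{-4}$ for large $n$. Since $\eta^+\ge\max\{\eta-v(2n),0\}$, this gives (i) for $m\le2n$. For larger $J$, average over its subsets of size $2n$.

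For (ii), note that $\E e^{2n\eta_o^-}\le1+e^{\psi(2n)}\E e^{-2n\eta_o}=2$. Hence $\Prob(\sum_J\eta^->u/2n)\le2^me^{-u}$, and the same union bound applies.

For (iii), let $J'$ be the $k_0$-neighborhood of a finite set $J$. Then
\[
 |J|=\rho^{k_0}\langle Q^{k_0}\one_J,\one_{J'}\rangle\le\rho^{k_0}\sqrt{|J||J'|},
\]
so $|J'|\ge\rho^{-2k_0}|J|$. Since $\rho<1$, all points of $J$ are clear with probability at most $e^{-M|J|}$, where $M\to\infty$ as $k_0\to\infty$.

A window has at most $e^{Cm}$ subsets of size $m$ whose components all have size at least $R$, with $C$ independent of $k_0$. Indeed, such a set is determined by at most $m/R$ roots, one in each component, and by the answers to at most $|S|m$ membership queries in an exploration from these roots. Thus (iii) fails with probability at most $e^{Cn}\sum_{m>n}e^{(C-M)m}$. This is at most $e^{-n}$ for large $k_0$.
\end{proof}

\section{The upper bound}

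\begin{proposition}\label{prop:energy}
There is a deterministic sequence $\eps_n\to0$ such that, on the event of Lemma~\ref{lem:good}, every state $f$ supported in $B(o,n)$ satisfies
\[
 \En(f)+\langle\eta,f^2\rangle\ge v(2n)+(1-\eps_n)\lambda_n .
\]
\end{proposition}

\begin{proof}
Suppose not. Apply Lemma~\ref{lem:local}, whose error is $O(r^{-3})$. We obtain $\eps>0$, a subsequence satisfying \eqref{eq:subseq}, potentials $\eta=\eta^{(n)}$ satisfying (i)--(iii), and states $f=f_n$, each supported in a window, with
\[
 \En(f)+\langle\eta^+,f^2\rangle-\langle\eta^-,f^2\rangle\le(1-2\eps)r^{-2}.
\]

\emph{Step 1: the negative part is negligible.} By (ii), the $\lfloor n/R\rfloor$ largest values of $\eta^-$ in the window have sum at most $C$, and any other value is at most $CR/n$. Since $\eta^-\le v(2n)$, the large values have $\ell^{3/2}$ norm at most $Cv(2n)^{1/3}$. H\"older's inequality and Lemma~\ref{lem:sobolev} give
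\[
 \langle\eta^-,f^2\rangle\le Cv(2n)^{1/3}\En(f)+CR/n=o(1)\En(f)+o(r^{-2}).
\]
Hence, for large $n$,
\begin{equation}\label{eq:contra}
 \En(f)+\langle\eta^+,f^2\rangle\le(1-\eps)r^{-2}.
\end{equation}
By Proposition~\ref{prop:PS}, along a further subsequence the profiles converge vaguely to $g^2dx$, where $g\in H_0^1(0,\infty)$ and
\begin{equation}\label{eq:kinetic}
 \lim r^2\En(f)\ge\frac{\sigma^2}2\int g'^2 .
\end{equation}

\emph{Step 2: almost all the mass lies on $n$ points.} Let $\mathcal C$ be the set of clear points of the window. If $x$ is not clear and $n$ is large, some $y\in B(x,k_0)$ has $\eta_y^+\ge a/2$. Along a geodesic from $x$ to $y$, the definition of $\Delta$ bounds $f(x)^2$ by $C(f(y)^2+\sum\Delta^2)$, where the sum is over the edges of the geodesic. Summing over $x$ and using \eqref{eq:squares} and \eqref{eq:contra},
\[
 \|f\one_{\mathcal C^c}\|^2\le Cr^{-2},\qquad
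 \En(f\one_{\mathcal C})\le2\En(f)+4\|f\one_{\mathcal C^c}\|^2\le Cr^{-2}.
\]
The energy of $f\one_{\mathcal C}$ is the sum of the energies of $f\one_J$ over the components $J$ of $\mathcal C$. If $|J|<R$, then Lemma~\ref{lem:sobolev} gives $\|f\one_J\|^2\le CR^{2/3}\En(f\one_J)$. These components therefore carry total mass $O(R^{2/3}r^{-2})=O(1/r)$. By (iii), all but $o(1)$ of the mass of $f^2$ lies on at most $n$ points. So the set $\{f^2\le e^{-xr}\}$ has mass at most $ne^{-xr}+o(1)$, and
\begin{equation}\label{eq:wall}
 \int_0^{x_*}g^2=1\qquad\text{if }x_*<\infty .
\end{equation}

\emph{Step 3: the potential energy.} Let $J_t=\{f^2>t\}$, and sample $t\in(0,1)$ from the probability measure $|J_t|\,dt$. Equivalently, sample $x$ from $f^2$ and then $t$ uniformly from $(0,f(x)^2)$. Thus the law of $\log(1/t)/r$ tends vaguely to $g^2dx$.

The law $\tilde m_n$ of $\log|J_t|/r$ has the same vague limit. Indeed, $t|J_t|\le1$ always, and for fixed $L$ the event $\{|J_t|\le e^{Lr},\ t|J_t|\le r^{-2}\}$ has probability at most
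\[
 \int_0^1\min\{e^{Lr},r^{-2}t^{-1}\}\,dt=O(1/r).
\]
Outside this event, either both variables exceed $L$, or they differ by at most $2\log r/r$.

Applying (i) to each nonempty $J_t$ gives
\[
 r^2\langle\eta^+,f^2\rangle=r^2\int_0^1\sum_{x\in J_t}\eta_x^+\,dt\ge\int V_n\,d\tilde m_n-r^{-2},
\]
where
\[
 V_n(x)=\hW_n\Bigl(\min\Bigl\{x,\frac{\log2n}r\Bigr\}-\frac{6\log r}r\Bigr).
\]
Every limit point of $(V_n)$ agrees with $\hW$ almost everywhere on $(0,x_*)$. Lemma~\ref{lem:halfline}, together with \eqref{eq:wall} when $x_*<\infty$, yields
\[
 \liminf r^2\langle\eta^+,f^2\rangle\ge\int\hW g^2+\hW(\infty)(1-\|g\|_2^2).
\]
Add \eqref{eq:kinetic}, and compare with \eqref{eq:defect} and \eqref{eq:contra}. We get $1-\eps\ge\lambda(\hW)=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lower}, only a lower bound on $\Lambda_n$ is missing. A closed path of length $2n$ from $o$ stays in $B(o,n)$. Hence $\langle\delta_o,Q_\eta^{2n}\delta_o\rangle\le\varrho^{2n}$, where $\varrho\le1$ is the norm of the compression of $Q_\eta$ to this ball.

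If $\varrho>0$, the compression has a nonnegative eigenvector $h$ with eigenvalue $\varrho$, and $h$ vanishes where $\eta=\infty$. Let $f$ be the state proportional to $e^{-\eta/2}h$. By Jensen's inequality,
\[
 \varrho=\frac{\langle f,Qf\rangle}{\langle e^\eta,f^2\rangle}\le\exp\bigl[-\En(f)-\langle\eta,f^2\rangle\bigr].
\]
Proposition~\ref{prop:energy} and \eqref{eq:moment} now give
\[
 e^{-\Lambda_n}\le\exp\bigl[-\psi(2n)-2(1-\eps_n)n\lambda_n\bigr]+3e^{-n}.
\]
The first term is $e^{-o(n)}$, so the second is negligible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regimes}]
Theorem~\ref{thm:main} implies $\Lambda_n\sim2n\,\lambda(v(2n)+W_n)$. Suppose that $v(t)\log^2t\to\gamma\in[0,\infty)$. After rescaling by $\log2n$, the potential $v(2n)+W_n$ becomes $(\log2n)^2v((2n)^{1-x})$. This tends to $\gamma/(1-x)^2$ for $x<1$ and to $\infty$ for $x>1$. The limiting problem has the positive eigenfunction
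\[
 \sqrt{1-x}\,J_\kappa\bigl(j_\kappa(1-x)\bigr),\qquad 0<x<1,
\]
with eigenvalue $\sigma^2j_\kappa^2/2$. Lemma~\ref{lem:halfline} gives (b), and also the sufficiency in (a), since $j_{1/2}=\pi$. Conversely, Theorem~\ref{thm:main} and \eqref{eq:floor} give $\Lambda_n\ge\psi(2n)+(\pi^2\sigma^2-o(1))n/\log^2n$. As $\psi$ is monotone, this proves the necessity in (a).

In case (c), put $s=(\log2n)^{(a+1)/3}=o(\log n)$. Then $s^2W_n(sx)\to a\gamma x$, and the lowest Dirichlet eigenvalue for this linear potential is $z_1(\sigma^2a^2\gamma^2/2)^{1/3}$. Apply Lemma~\ref{lem:halfline} and Theorem~\ref{thm:main}.
\end{proof}

\section{General step distributions}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The return probabilities of two admissible measures on $H$ are comparable up to constant factors in value and in time~\cite{PSCstab}. So the condition on $H$ does not depend on $\nu$. Fix an admissible $\nu$ with $\nu(e)\ge3/4$, so that $\frac12\le T\le1$. Put $\varphi(j)=-\log\nu^{*2j}(e)$ and $Z_n=\rho^{-2n}\theta^{*2n}(e)$.

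\emph{Step 1: passing to a lazy power.} Let $\Pi(x)=((1+x)/2)^k$, and let $\theta_1=\Pi(\theta/\rho)$ in the convolution algebra. Regard $\nu$ as a measure on $H\wr\Gamma$ that changes only the current lamp. Fix $k$ and $\eps>0$ such that $\theta_1\ge\eps\nu$.

The spectral measure $m$ of $\theta/\rho$ at $\delta_e$ is supported in $[-1,1]$, because $\theta^{*2n}(e)\le\mu^{*2n}(o)\le\rho^{2n}$. Its odd moments are nonnegative, and $\Pi(x)^2\ge x^k$ on $[0,1]$. So, with $N=\lfloor(2n-1)/k\rfloor$,
\begin{equation}\label{eq:lazy}
 Z_n\le\int|x|^{2n-1}dm\le2\int_{[0,1]}x^{2n-1}dm\le2\int\Pi^{2N}dm=2\theta_1^{*2N}(e).
\end{equation}

The operator $Q_1=\Pi(Q)$ is the normalized operator of an admissible measure on $\Gamma$. Denote its energy by $\En_1$ and its constant by $\sigma_1$. We claim that
\begin{equation}\label{eq:sigma1}
 \sigma_1^2\ge\frac k2\sigma^2 .
\end{equation}
Let $f_r$ be given by Lemma~\ref{lem:trap} for $Q_1$. Then $\|Q_1f_r-f_r\|\to0$, so the normalized functions $Q_1f_r$ have the same limiting profile. On $[-1,1]$ we have $\frac k2(1-x)\Pi(x)^2\le1-\Pi(x)$, and therefore $\frac k2\En(Q_1f_r)\le\En_1(f_r)$. Proposition~\ref{prop:PS} for $Q$ gives \eqref{eq:sigma1}.

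\emph{Step 2: the upper bound and necessity.} Write $\theta_1=\eps\nu+\theta'$ and expand $\theta_1^{*2N}$. Fix the times at which $\eps\nu$ is used and the group elements chosen at all other times. The base path is then determined, and the lamps are independent. A lamp that receives $j$ samples from $\nu$ is finally trivial with probability $\tau(u_0Tu_1\cdots Tu_j)$, where the $u_i$ are translations and $\tau=\langle\delta_e,\cdot\,\delta_e\rangle$ is the trace of the group von Neumann algebra of $H$. By the noncommutative H\"older inequality~\cite{FK}, this is at most $\tau(T^j)$.

Let $(t_x)$ be i.i.d.\ with $\E t_x^j=\tau(T^j)$, and put $\eta_x=\eps(1-t_x)$. Summing the expansion again gives
\[
 \theta_1^{*2N}(e)\le\E\langle\delta_o,(Q_1-\eta)^{2N}\delta_o\rangle .
\]
The matrix $Q_1-\eta$ has nonnegative entries. Its compression to a ball therefore has norm $1-\min_f(\En_1(f)+\langle\eta,f^2\rangle)$, where the minimum is over states supported in that ball.

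If $H$ is nonamenable, then $\eta\ge\eps(1-\rho_H)>0$. So $Z_n$ decays exponentially and $\varphi$ grows linearly, which agrees with the theorem. If $H$ is amenable, then $\eta$ satisfies \eqref{eq:law}. Put $\psi_1(t)=-\log\E e^{-t\eta_o}$. Applying Proposition~\ref{prop:energy} and \eqref{eq:floor} to $(Q_1,\eta)$, and then using \eqref{eq:lazy} and \eqref{eq:sigma1}, we get
\[
 -\log Z_n\ge\psi_1(2N)+(\pi^2\sigma_1^2-o(1))\frac N{\log^2N}
 \ge\psi_1(2N)+(\pi^2\sigma^2-o(1))\frac n{\log^2n}.
\]
This is the upper bound. If the matching lower bound holds, then $\psi_1(t)=o(t/\log^2t)$. Since $t\ge e^{-2(1-t)}$ on $[\frac12,1]$, we conclude that $\varphi(j)\le\psi_1(4j/\eps)=o(j/\log^2j)$.

\emph{Step 3: sufficiency.} Assume $\varphi(j)=o(j/\log^2j)$. Fix $L<1$ and $g$ as in Lemma~\ref{lem:trap}, and let $f=f_r$ be the corresponding state for $Q$ with $r=\log n$. Let $\Omega$ be the set of sites whose lamps can be changed by a $\theta$-step from $\supp f$. Then $|\Omega|\le Cn^L\log n$.

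Put $j=\lfloor n^{(1-L)/2}\rfloor$ and $\phi=\nu^{*j}/\|\nu^{*j}\|_2$. Then $\|\phi\|_1^2=e^{\varphi(j)}$, and by Jensen's inequality
\[
 \langle\phi,T\phi\rangle=\frac{\tau(T^{2j+1})}{\tau(T^{2j})}\ge\tau(T^{2j})^{1/2j}=1-o(\log^{-2}n).
\]
It follows that $\|\phi(\cdot\,h)-\phi\|^2=o(\log^{-2}n)$ for $h\in\supp\nu$, and hence for every fixed $h\in H$. Define a unit vector on $H\wr\Gamma$ by
\[
 F(x,\omega)=f(x)\prod_{y\in\Omega}\phi(\omega_y)\prod_{y\notin\Omega}\one_{\{\omega_y=e\}} .
\]
A $\theta$-step multiplies a bounded number of lamps by elements of a fixed finite set. So the transition operator $P_\theta$ satisfies
\[
 \langle F,P_\theta F\rangle\ge\bigl(1-o(\log^{-2}n)\bigr)\rho\,\langle f,Qf\rangle .
\]
Since $\theta^{*2n}$ attains its maximum at $e$,
\[
 \langle F,P_\theta F\rangle^{2n}\le\langle F,P_\theta^{2n}F\rangle\le\|F\|_1^2\,\theta^{*2n}(e).
\]
Moreover, $\log\|F\|_1^2\le\log|\supp f|+|\Omega|\varphi(j)=O(n^{(1+L)/2}\log n)$. Therefore
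\[
 -\log Z_n\le\Bigl(\sigma^2\int g'^2+o(1)\Bigr)\frac n{\log^2n}.
\]
The infimum of $\int g'^2$ over the allowed $L$ and $g$ is $\pi^2$, which gives the matching lower bound.
\end{proof}

\end{document}
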